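\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\newcommand{\rd}{\,\mathrm{d}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\bx{{\bf x}}
\def\by{{\bf y}}
\def\bz{{\bf z}}
\def\R{\mathbb{R}}
\def\cM{\mathcal{M}}
\def\cA{\mathcal{A}}
\def\cS{\mathcal{S}}
\def\supp{\textnormal{supp\,}}

\begin{document}

\title{A short proof of the existence and uniqueness of minimizers for subharmonic interaction energies with external potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and self-contained proof of a theorem of R.~Shu on the existence, uniqueness and compact support of minimizers for an essentially convex interaction potential and an external potential with a finite limit at infinity. We minimize among measures of mass at most one, and rule out loss of mass by testing the first variation against a single measure, which is controlled by the elementary maximum principle. The proof works on every closed subset of $\R^d$. As a complementary result, we replace Shu's almost necessary condition by a necessary and sufficient one.
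\end{abstract}

\section{Introduction}

This paper concerns the energy
\begin{equation}\label{E}
E_{W,U}[\rho]=\frac12\int_{\R^d}\int_{\R^d}W(\bx-\by)\rd\rho(\by)\rd\rho(\bx)+\int_{\R^d}U(\bx)\rd\rho(\bx)
\end{equation}
on the set $\cM(D)$ of probability measures supported in a closed set $D\subset\R^d$. The potentials $W$ and $U$ take values in $\R\cup\{\infty\}$, and we impose throughout:
\begin{itemize}
\item[{\bf (W0)}] $W$ is even, lower-semicontinuous, bounded below and locally integrable.
\item[{\bf (U0)}] $U$ is lower-semicontinuous, bounded below and locally integrable.
\end{itemize}
We write $V[\rho]=W*\rho+U$ for the potential generated by $\rho$.

When $W$ is repulsive and $U$ has a finite limit $U_\infty$ at infinity, a minimizing sequence may lose mass, and a minimizer may fail to exist. Shu \cite[Theorem 1.15]{Shu} proved that, for a class of subharmonic $W$, a minimizer exists as soon as one sufficiently regular probability measure $\rho_\sharp$ satisfies $V[\rho_\sharp]<U_\infty$ on its own support. Our purpose is to give a simpler proof of this theorem.

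\subsection{Known conditions for the existence of minimizers}

For the Riesz potentials $W(\bx)=|\bx|^{-s}$, Dragnev, Orive, Saff and Wielonsky \cite{DOSW} gave sufficient conditions in terms of the tail of $U$. For external potentials of the form $U=-W*\omega$, Zorii obtained necessary and sufficient conditions, both for Riesz potentials \cite{Z_Riesz} and for abstract kernels that are perfect in the sense of Fuglede and satisfy suitable maximum principles \cite{Z_pseudo}.

Shu's theorem allows a general continuous $U$, and a $W$ that need be neither radial nor homogeneous. The proof in \cite{Shu}, which is the only one we know, maximizes a `height functional', the essential infimum of $V[\rho]$. It establishes the upper-semicontinuity of this functional, the existence of a maximizer, and an Euler-Lagrange condition by means of a `microscopic diffusion'. This theory is applied twice, first to an auxiliary external potential and then to $U$. The maximizer is finally identified with the energy minimizer by an approximation that depends on the shape of $D$. The necessary convexity comes from a representation of $W$ by Newtonian potentials, together with a Fourier representability theorem from \cite{Shu_convex}.

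\subsection{Essentially convex potentials and the main results}

We recall the class of potentials from \cite{Shu}. It involves the following condition from \cite{CS}.
\begin{itemize}
\item[{\bf (W1)}] $W:\R^d\to\R\cup\{\infty\}$ is continuous, and finite away from $0$. For each $R>0$ there are constants $C_1,C_2$ with
\[
\frac{1}{|B(\bx;r)|}\int_{B(\bx;r)}W(\by)\rd\by\le C_1+C_2W(\bx),\qquad |\bx|<R,\quad 0<r<1\,.
\]
\end{itemize}

\begin{definition}
A potential $W\in C^2(\R^d\backslash\{0\})$ with {\bf (W0)} and {\bf (W1)} is called \emph{essentially convex} if $\Delta W>0$ on $\R^d\backslash\{0\}$ and, for some $a,b\in(-d,\min\{2-d,0\})$,
\begin{equation}\label{EC}
|W|+|\bx||\nabla W|+|\bx|^2|\Delta W|\lesssim g(\bx):=\begin{cases}|\bx|^b,&0<|\bx|<1\,,\\ |\bx|^a,&|\bx|\ge1\,.\end{cases}
\end{equation}
\end{definition}

Examples are $|\bx|^{-s}$ with $\max\{0,d-2\}<s<d$ and its small smooth anisotropic perturbations. We prove Shu's theorem in the following form.

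\begin{theorem}\label{thm_main}
Let $W\ge0$ be essentially convex, let $U$ satisfy {\bf (U0)} and $\lim_{|\bx|\to\infty}U(\bx)=U_\infty\in\R$, and let $D\subset\R^d$ be closed. Suppose that some compactly supported $\rho_\sharp\in\cM(D)$ has $W*\rho_\sharp$ continuous on $\R^d$ and
\begin{equation}\label{cond}
\sup_{\supp\rho_\sharp}V[\rho_\sharp]<U_\infty\,.
\end{equation}
Then $E_{W,U}$ has exactly one minimizer in $\cM(D)$, and its support is compact.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.15]{Shu}. That theorem assumes in addition that $U$ is continuous, that $D$ is $\R^d$, a half-line or the region above a continuous graph, and that $\rho_\sharp$ is an integrable function whose support is the closure of an open set $\cS$ with $|\partial\cS|=0$. Its hypothesis $\sup_{\cS}V[\rho_\sharp]<U_\infty$ is then the same as \eqref{cond}, because $V[\rho_\sharp]$ is continuous.
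\end{remark}

Condition \eqref{cond} is necessary up to regularity and the case of equality \cite[Proposition 1.17]{Shu}. Our method also removes these two reservations, on a class of domains that includes all those just listed.

\begin{theorem}\label{thm_sharp}
Let $W$ and $U$ be as in Theorem \ref{thm_main}, and let $D$ be a closed set containing infinitely many disjoint unit balls. Then $E_{W,U}$ has a minimizer in $\cM(D)$ if and only if some $\rho\in\cM(D)$ satisfies
\begin{equation}\label{cond2}
V[\rho]\le U_\infty,\quad\rho\textnormal{-a.e.}
\end{equation}
There is at most one minimizer.
\end{theorem}

\subsection{Sketch of proof}

Take $U_\infty=0$. Among measures on $D$ of mass at most one, a minimizer $\mu$ exists by compactness. It has mass one and compact support once we find a measure $\nu$ with $\int V[\mu]\rd\nu<0$. We obtain $\nu$ by minimizing $E_{W,-\epsilon}$ under the constraint $0\le\nu\le\rho_\sharp$. Because of this constraint, $W*\nu$ inherits the continuity of $W*\rho_\sharp$, and the maximum principle for $C^2$ functions gives $W*\nu\le\epsilon$ everywhere. On the other hand, the $\rho_\sharp$-average of $W*\nu$ is nearly $\epsilon$. So $\nu$ interacts with $\mu$ hardly more than with $\rho_\sharp$, and \eqref{cond} gives the required sign. Uniqueness follows from strict convexity, which we prove by cutting off $W$ and using dominated convergence.

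The ingredients have the following origins. Relaxation to sub-probability measures is a standard device, see e.g.\ \cite{BB}. Comparing masses by integrating against an equilibrium measure is the usual proof of Deny's principle of positivity of mass \cite[Section 2]{Z_cap}. This principle is used for existence questions in \cite{Z_Riesz}, and \cite[Lemma 4.1]{Shu} may be read as a version of it. Equilibrium problems with an upper constraint were studied in \cite{Rak,DS}. The maximum principle for potentials goes back to Frostman; see \cite{Lan}, and \cite{DN} for general subharmonic kernels. Formula \eqref{m} below is due to Shu \cite[Lemma 2.1]{Shu}, and the use of {\bf (W1)} to remove a mollification comes from \cite{CS}. What we add is the use of $\rho_\sharp$ as the constraint, which makes both the height functional and capacity theory unnecessary, and a shorter derivation of \eqref{m}. No result from these papers is used in the proofs.

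\subsection{Organization of the paper}

Section \ref{sec_convex} proves the strict convexity, Section \ref{sec_test} constructs $\nu$, and Section \ref{sec_main} concludes the proof of Theorem \ref{thm_main}. Section \ref{sec_sharp} is needed only for Theorem \ref{thm_sharp}.

From now on $W\ge0$ is essentially convex; in particular $W\to0$ at infinity. Subtracting a constant from $U$, we assume $U_\infty=0$. Measures are nonnegative, $|\mu|$ is the total mass of $\mu$, and the definitions of $E_{W,U}$ and $V$ are used for any mass. We write
\[
I(\mu,\nu)=\int W*\mu\rd\nu=\int W*\nu\rd\mu\in[0,\infty]\,,\qquad \hat f(\xi)=\int f(\bx)e^{-2\pi i\bx\cdot\xi}\rd\bx\,.
\]

\section{Strict convexity of the energy}\label{sec_convex}

For $\xi\ne0$ define
\begin{equation}\label{m}
m(\xi)=\frac{1}{4\pi^2|\xi|^2}\int_{\R^d}\big(1-\cos(2\pi\bx\cdot\xi)\big)\Delta W(\bx)\rd\bx>0\,.
\end{equation}

\begin{lemma}\label{lem_convex}
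If $\rho_0,\rho_1\in\cM(\R^d)$ are compactly supported and $I(\rho_i,\rho_i)<\infty$ for $i=0,1$, then
\begin{equation}\label{convex}
2I(\rho_0,\rho_1)+\int_{\R^d}m\,|\hat\rho_0-\hat\rho_1|^2\rd\xi\le I(\rho_0,\rho_0)+I(\rho_1,\rho_1)\,.
\end{equation}
\end{lemma}

\begin{proof}
{\bf STEP 1}: smooth functions. We claim that every real $f\in C_c^\infty(\R^d)$ with $\int f\rd\bx=0$ satisfies
\begin{equation}\label{planch}
\iint W(\bx-\by)f(\bx)f(\by)\rd\bx\rd\by=\int m\,|\hat f|^2\rd\xi\,.
\end{equation}
Fix a radial $\theta\in C_c^\infty(\R^d)$ with $0\le\theta\le1$ and $\theta=1$ near $0$, and put $W_n(\bx)=\theta(\bx/n)(1-\theta(n\bx))W(\bx)$. Then $W_n\in C_c^2(\R^d)$ is even and $\int\Delta W_n\rd\bx=0$, so
\[
\hat W_n(\xi)=\frac{1}{4\pi^2|\xi|^2}\int_{\R^d}\big(1-\cos(2\pi\bx\cdot\xi)\big)\Delta W_n(\bx)\rd\bx\,.
\]
The $k$-th derivatives of the cutoff factors are $O(|\bx|^{-k})$ uniformly in $n$. Hence \eqref{EC} gives $|\Delta W_n|\lesssim|\bx|^{-2}g(\bx)$, and the integrand is bounded by a constant times
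\[
(1+|\xi|^2)\min\{1,|\bx|^{-2}\}\,g(\bx)\,.
\]
This is integrable in $\bx$, since $b>-d$ and $a<2-d$. Therefore $|\hat W_n(\xi)|\lesssim1+|\xi|^{-2}$ uniformly in $n$, and $\hat W_n(\xi)\to m(\xi)$ for $\xi\ne0$. By Plancherel's theorem, \eqref{planch} holds with $W_n,\hat W_n$ in place of $W,m$. Both sides converge by dominated convergence, because $0\le W_n\le W\in L^1_{\rm loc}$ and $\hat f$ is a Schwartz function with $\hat f(0)=0$.

{\bf STEP 2}: mollification. Let $\phi\ge0$ be smooth, even and supported in $B(0;1)$, with integral one, and let $\phi_\delta=\delta^{-d}\phi(\cdot/\delta)$. Denote by $I_\delta$ the analogue of $I$ for the kernel $W^\delta=W*\phi_\delta*\phi_\delta$. With $f=(\rho_0-\rho_1)*\phi_\delta$, \eqref{planch} reads
\[
2I_\delta(\rho_0,\rho_1)+\int m\,|\hat\rho_0-\hat\rho_1|^2|\hat\phi(\delta\xi)|^2\rd\xi=I_\delta(\rho_0,\rho_0)+I_\delta(\rho_1,\rho_1)\,.
\]
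By {\bf (W1)}, $W^\delta\to W$ at every point as $\delta\to0$. Since $\phi_\delta*\phi_\delta\lesssim\delta^{-d}\chi_{B(0;2\delta)}$, {\bf (W1)} also gives $W^\delta\lesssim1+W$ on bounded sets, uniformly in $\delta<\frac12$. Fatou's lemma on the left and dominated convergence on the right yield \eqref{convex}.
\end{proof}

\section{The test measure}\label{sec_test}

We first record the direct method and the first variation.

\begin{lemma}\label{lem_direct}
Let $Q$ satisfy {\bf (U0)} and tend to $0$ at infinity. Let $\cA$ be a convex set of measures of mass at most one.
\begin{itemize}
\item[(i)] If $0\in\cA$ and $\cA$ is weak-$*$ closed in $C_0(\R^d)^*$, then $E_{W,Q}$ attains a finite minimum on $\cA$.
\item[(ii)] If $\mu$ minimizes $E_{W,Q}$ on $\cA$, then for every $\eta\in\cA$ with $E_{W,Q}[\eta]<\infty$,
\begin{equation}\label{var}
\int(W*\mu+Q)\rd\mu\le\int(W*\mu+Q)\rd\eta\,.
\end{equation}
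\end{itemize}
\end{lemma}

\begin{proof}
(i) Placing the missing mass at $\infty$ identifies $\cA$ with a weakly compact set of probability measures on the compact space $X=\R^d\cup\{\infty\}$. Extended by zero, $W(\bx-\by)\ge0$ and $Q$ are lower-semicontinuous and bounded below on $X\times X$ and $X$ respectively. So $E_{W,Q}$ is lower-semicontinuous and bounded below on $\cA$, and $E_{W,Q}[0]=0$.

(ii) There is nothing to prove if $I(\mu,\eta)=\infty$. Otherwise $E_{W,Q}[(1-t)\mu+t\eta]$ is a polynomial in $t\in[0,1]$, and \eqref{var} says that its derivative at $t=0$ is nonnegative.
\end{proof}

The next lemma is the key step.

\begin{lemma}\label{lem_test}
Let $\rho\in\cM(\R^d)$ be compactly supported with $W*\rho$ continuous, and let $\epsilon>0$. Then there is a nonzero measure $\nu\le\rho$ such that
\begin{equation}\label{test}
W*\nu\le\epsilon\quad\textnormal{on }\R^d\,,\qquad I(\nu,\rho)\ge\epsilon(1-|\nu|)\,.
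\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem_direct} with $\cA=\{\eta:0\le\eta\le\rho\}$ and $Q=-\epsilon\chi_{\supp\rho}$. All measures in $\cA$ have finite energy. Let $\nu$ be a minimizer and $u=W*\nu$. Then
\begin{equation}\label{var_nu}
\int(u-\epsilon)\rd\nu\le\int(u-\epsilon)\rd\eta,\qquad 0\le\eta\le\rho\,.
\end{equation}
The left side is at least $-\epsilon|\nu|$. So $\eta=\rho$ gives the second inequality in \eqref{test}, which forces $\nu\ne0$. The choice $\eta=\nu\chi_{\{u\le\epsilon\}}$ gives $u\le\epsilon$, $\nu$-a.e.

The functions $u$ and $W*(\rho-\nu)$ are nonnegative and lower-semicontinuous, and their sum is continuous. Hence $u$ is continuous, and $u\le\epsilon$ on $\supp\nu$. Outside $\supp\nu$, $u$ is $C^2$ with $\Delta u=(\Delta W)*\nu>0$, so it has no local maximum there. Since $u\to0$ at infinity, we conclude that $u\le\epsilon$ on $\R^d$.
\end{proof}

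\section{Proof of the main result}\label{sec_main}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $\cA_D$ be the set of measures supported in $D$ with mass at most one. By Lemma \ref{lem_direct}, $E_{W,U}$ has a minimizer on $\cA_D$. Let $\mu$ be any such minimizer. Then
\begin{equation}\label{var_mu}
C_0:=\int V[\mu]\rd\mu\le\int V[\mu]\rd\eta\quad\textnormal{for all $\eta\in\cA_D$ of finite energy.}
\end{equation}

{\bf STEP 1}: $C_0<0$. By \eqref{cond}, there is $\epsilon>0$ with $V[\rho_\sharp]\le-2\epsilon$ on $\supp\rho_\sharp$. Take $\nu$ from Lemma \ref{lem_test} with $\rho=\rho_\sharp$; it lies in $\cA_D$ and has finite energy. Since $|\mu|\le1$, \eqref{test} gives
\[
I(\nu,\mu)\le\epsilon\le I(\nu,\rho_\sharp)+\epsilon|\nu|\,.
\]
Adding $\int U\rd\nu$ and using \eqref{var_mu}, we get
\[
C_0\le\int V[\mu]\rd\nu\le\int V[\rho_\sharp]\rd\nu+\epsilon|\nu|\le-\epsilon|\nu|<0\,.
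\]

{\bf STEP 2}: mass and support. For a Borel set $A$ with $\mu(A)>0$, the choice $\eta=\mu\chi_A/\mu(A)$ in \eqref{var_mu} gives
\[
C_0\,\mu(A)\le\int_AV[\mu]\rd\mu\,.
\]
Since $C_0<0$, we have $\mu\ne0$ and may take $A=\R^d$. This gives $C_0|\mu|\le C_0$, and so $|\mu|=1$. The same inequality shows that $\{V[\mu]<C_0\}$ is $\mu$-null. As $C_0$ is the $\mu$-average of $V[\mu]$, it follows that $V[\mu]=C_0$, $\mu$-a.e. Because $W\ge0$, $\mu$ is then concentrated on $\{U\le C_0\}$. This set is compact, since $C_0<0=U_\infty$.

{\bf STEP 3}: conclusion. We have shown that the minimum over $\cA_D$ is attained, and only at compactly supported elements of $\cM(D)\subset\cA_D$. These are therefore exactly the minimizers in $\cM(D)$. If $\rho_0\ne\rho_1$ were two of them, the integral in \eqref{convex} would be positive, and
\[
E_{W,U}\Big[\frac{\rho_0+\rho_1}{2}\Big]-\frac{E_{W,U}[\rho_0]+E_{W,U}[\rho_1]}{2}=\frac{2I(\rho_0,\rho_1)-I(\rho_0,\rho_0)-I(\rho_1,\rho_1)}{8}
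\]
would be negative, a contradiction.
\end{proof}

\section{Proof of the complementary result}\label{sec_sharp}

To apply Lemma \ref{lem_test} to a rough measure we need a continuity principle. The nearest-point argument below is classical for Riesz potentials \cite[Chapter I]{Lan}. The only additional observation is that essentially convex potentials satisfy \eqref{quasi}.

\begin{lemma}\label{lem_cont}
Let $\rho\in\cM(\R^d)$ satisfy $W*\rho<\infty$, $\rho$-a.e. Then there are compact sets $K$, with $\rho(K)$ arbitrarily close to $1$, for which $W*(\rho\chi_K)$ is continuous on $\R^d$.
\end{lemma}

\begin{proof}
We first show that, for some $L\ge1$,
\begin{equation}\label{quasi}
W(\bz)\le L\big(1+W(\bx)\big)\quad\textnormal{whenever }|\bx|\le2|\bz|\,.
\end{equation}
This is clear for $\bz=0$, and for $|\bz|\ge\frac18$, where $W$ is bounded. Otherwise, by subharmonicity, $W(\bz)$ is at most the average of $W$ over $B(\bz;|\bz|/2)$. This is at most $8^d$ times the average over the larger ball $B(\bx;4|\bz|)$, and {\bf (W1)} gives \eqref{quasi}.

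The functions $h_n=(W-n)_+*\rho$ tend to zero $\rho$-a.e. By Egorov's theorem they do so uniformly on a compact set $K$ with $\rho(K)$ as close to $1$ as we wish. Given $\bz\in\R^d$, let $\bx$ be a point of $K$ nearest to $\bz$. Then $|\bx-\by|\le2|\bz-\by|$ for all $\by\in K$, so \eqref{quasi} yields
\[
\int_K\big(W(\bz-\by)-L(1+n)\big)_+\rd\rho(\by)\le L\,h_n(\bx)\le L\sup_Kh_n\,.
\]
Thus $W*(\rho\chi_K)$ is the uniform limit of the continuous functions $\min\{W,L(1+n)\}*(\rho\chi_K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_sharp}]
{\bf STEP 1}: sufficiency. Let $\rho$ satisfy \eqref{cond2}, so that $W*\rho\le-U<\infty$, $\rho$-a.e. Let $\mu$ and $C_0$ be as in \eqref{var_mu}. It suffices to prove $|\mu|=1$, so suppose $|\mu|<1$. Take $K$ from Lemma \ref{lem_cont} with $M:=\rho(K)>|\mu|$, and take $\nu$ from Lemma \ref{lem_test} applied to $\rho\chi_K/M$. Then $\nu\in\cA_D$ has finite energy, and
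\[
C_0\le I(\nu,\mu)+\int U\rd\nu\le\epsilon|\mu|-I(\nu,\rho)\le\epsilon\big(|\mu|-M(1-|\nu|)\big)\,.
\]
Integrating $W*\nu\le\epsilon$ over a fixed ball $B\supset K+B(0;1)$ gives $|\nu|\int_{B(0;1)}W\rd\bx\le\epsilon|B|$. The last integral is positive, since $W\ge0$ and $\Delta W>0$. Hence $|\nu|\to0$ as $\epsilon\to0$, and a small $\epsilon$ shows that $C_0<0$. STEP 2 of Section \ref{sec_main} now gives $|\mu|=1$, a contradiction.

{\bf STEP 2}: necessity. Let $\eta_n$ be the uniform probability measures on unit balls in $D$ whose centers tend to infinity. They have finite energy. Let $\rho$ be a minimizer in $\cM(D)$ and $C=\int V[\rho]\rd\rho$. We use Lemma \ref{lem_direct}(ii) with $\cA=\cM(D)$. Testing with normalized restrictions of $\rho$, as in Section \ref{sec_main}, gives $V[\rho]=C$, $\rho$-a.e. The potentials $W*\eta_n$ are uniformly bounded and tend to zero pointwise, so testing with $\eta_n$ gives
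\[
C\le\int W*\eta_n\rd\rho+\int U\rd\eta_n\longrightarrow0\,.
\]
Thus $\rho$ satisfies \eqref{cond2}.

{\bf STEP 3}: uniqueness. Inequality \eqref{convex} remains true without compact supports. Indeed, apply it to the normalized restrictions of $\rho_0,\rho_1$ to $B(0;R)$ and let $R\to\infty$, using monotone convergence for the terms $I$ and Fatou's lemma for the integral. Uniqueness then follows as in STEP 3 of Section \ref{sec_main}.
\end{proof}

\begin{remark}
Under \eqref{cond2} alone, the minimizer need not have compact support. If $D=\R^d$ and $U=-W*\omega$ with $\omega$ a Gaussian probability density, then \eqref{convex} shows that the minimizer is $\omega$.
\end{remark}

\end{document}
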